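\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{A sharp form of Kato's theorem for perturbations of boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a positive perturbation of a resolvent positive operator to determine a minimal positive semigroup on a KB space. The operator need not be densely defined or satisfy the Hille--Yosida estimates. Among $\sigma$-Dedekind complete Banach lattices the result holds only in KB spaces. We also correct the closure criterion for non-densely defined operators on AL spaces, and we treat transport equations in $L^p$ with unbounded collision frequency and boundary operators of norm one.
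\end{abstract}

\maketitle

\section{Introduction}

Consider particles that follow a flow, jump at a state dependent rate, and are sent back into the phase space when they hit its boundary. This is the dynamics of piecewise deterministic Markov processes \cite{davis} and of linear kinetic theory. The density of the particles solves a problem of the form
\begin{equation}\label{e:ibvp}
u'(t)=Au(t)+Bu(t),\qquad \Psi_0u(t)=\Psi u(t),\qquad u(0)=f.
\end{equation}
Here $A$ accounts for streaming and absorption, $\Psi_0$ is the incoming trace, and the positive operators $B$ and $\Psi$ describe jumps into the interior and onto the boundary. All four operators act on a common domain $\D$. One may regard $\Psi$ as a perturbation of the boundary condition \cite{greiner}. It becomes an additive perturbation on the product $\X$ of the state space and the boundary space if we put
\begin{equation}\label{e:AB}
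\A(f,0)=(Af,-\Psi_0f),\qquad \B(f,0)=(Bf,\Psi f),\qquad f\in\D.
\end{equation}
The domain of $\A$ is then not dense. Problem \eqref{e:ibvp} corresponds to the part $(\A+\B)_|$ of $\A+\B$ in $\X_0=\overline{\D(\A)}$.

For densely defined $\A$ the basic result is Kato's theorem on AL spaces \cite{kato,voigt}: if $\A$ generates a positive contraction semigroup, $\B$ is positive and $\A+\B$ is dissipative, then some extension of $\A+\B$ generates such a semigroup as well. Hasegawa \cite{hasegawa} obtained this for weakly sequentially complete Banach lattices, that is, for KB spaces. Banasiak and Lachowicz \cite{BL} treated the same spaces under a spectral radius assumption, and abstract state spaces are covered in \cite{ALM}. The recent theorems of Barbieri and Engel \cite{BE} allow any Banach lattice, but they require a spectral radius less than one and a factorization through an AL or AM space.

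The work closest to ours is that of Tyran-Kami\'nska \cite[Theorem 2.1]{TK}, which continues \cite{GTK} and removes the density assumption. There $\X$ is an AL space, $\alpha$ is the functional that equals the norm on $\X_+$, the operator $\A$ is resolvent positive, $\B$ is positive, and
\begin{equation}\label{e:TK}
\alpha(\A u+\B u)\le0\quad\text{for all nonnegative }u\in\D(\A).
\end{equation}
The conclusion is that an extension $\G$ of $(\A+\B)_|$ generates a substochastic semigroup on $\X_0$, with resolvent $\sum_nR(\lambda,\A)(\B R(\lambda,\A))^n$. The proof estimates this series on all of $\X$. That is impossible for boundary problems in $L^p$ with $p>1$: the operator $\A$ violates the Hille--Yosida estimates, and the series may diverge outside $\X_0$ (Example~\ref{x:loops}).

In Section~\ref{s:2} we prove a theorem of Hille--Yosida type that covers both situations (Theorem~\ref{th:main}). The state space is any KB space, the perturbation may take values in a larger lattice, and any growth bound $Me^{\omega t}$ is allowed. Condition \eqref{e:TK} is replaced by an estimate for positive subsolutions, which is necessary as well as sufficient. The semigroup is characterized by a comparison principle, which is more informative than the extension property. Theorem~\ref{th:sharp} shows that among $\sigma$-Dedekind complete lattices the KB property cannot be weakened.

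In Section~\ref{s:3} we ask when $(\A+\B)_|$ alone determines the semigroup. According to \cite[Theorem 2.8]{TK}, if equality holds in \eqref{e:TK}, then the semigroup is stochastic exactly when $\G=\overline{(\A+\B)_|}$. This is false in general: in Example~\ref{x:zero} the semigroup is stochastic and the domain of $(\A+\B)_|$ is $\{0\}$. We prove the criterion, and the minimality of the semigroup among all positive extensions, when a certain operator on the boundary space has spectral radius less than one. This covers the processes studied in \cite{TK}.

Section~\ref{s:4} is devoted to transport equations in $L^p$, $1\le p<\infty$, with collisions and boundary conditions present at the same time. Earlier results concern $p=1$ \cite{GTK,TK} and collisionless equations with $p>1$ \cite{AL}. Examples are collected in Section~\ref{s:5}.

\section{Positive perturbations of non-densely defined operators on KB spaces}\label{s:2}

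All spaces are real. The following facts can be found in \cite[Chapter 4]{AB}. Positive operators between Banach lattices are bounded. If the norm is order continuous, then order bounded monotone sequences converge, order intervals are weakly compact, and closed ideals are projection bands. A Banach lattice is a \emph{KB space} if every norm bounded increasing sequence converges. KB spaces have order continuous norm, and they include all AL spaces and all reflexive Banach lattices. An operator is \emph{resolvent positive} \cite{arendt} if its resolvent exists and is positive for all large real $\lambda$.

\begin{assumption}\label{a:1}
$\X$ is a Banach lattice with order continuous norm. $\E$ is a vector sublattice of $\X$ which is a KB space under its own norm $\|\cdot\|$. The operator $\A$ is resolvent positive on $\X$ with $\D(\A)\subseteq\E$, and $\B\colon\D(\A)\to\X$ is positive.
\end{assumption}

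The basic case is $\E=\X$. We denote by $\X_0$ the closure of $\D(\A)$ in $\E$, with the norm $\|\cdot\|$, and we write
\[
\LL=\A+\B,\qquad R(\lambda)=R(\lambda,\A),\qquad T_\lambda=\B R(\lambda).
\]
The \emph{part} $\LL_|$ is the restriction of $\LL$ to $\{u\in\D(\A):\LL u\in\X_0\}$. By positivity, the embedding $\E\to\X$ is bounded, and so are $R(\lambda)\colon\X\to\E$ and $T_\lambda\colon\X\to\X$ for large $\lambda$. The resolvent identity shows that $R(\lambda)$ and $T_\lambda$ decrease as $\lambda$ increases. Note that
\begin{equation}\label{e:fact}
(\lambda-\LL)R(\lambda)=I-T_\lambda.
\end{equation}

We say that an operator $\G$ on $\X_0$ satisfies the \emph{comparison principle} at $\lambda\in\rho(\G)$ if
\begin{equation}\label{e:CP}
u\in\D(\A),\ f\in\X_0,\ (\lambda-\LL)u\le f\quad\Longrightarrow\quad u\le R(\lambda,\G)f.
\end{equation}
Taking $u=0$ shows that then $R(\lambda,\G)\ge0$. Applying \eqref{e:CP} to $\pm u$ with $u\in\D(\LL_|)$ shows that $\G$ extends $\LL_|$. If $\X_0=\X$, these two properties are equivalent to \eqref{e:CP}.

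\begin{theorem}\label{th:main}
Let Assumption~\ref{a:1} hold, and let $M\ge1$ and $\omega\in\mathbb R$. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item If $\lambda>\omega$, $k\ge1$, and $u_0\in(\X_0)_+$, $u_1,\dots,u_k\in\D(\A)_+$ satisfy $(\lambda-\LL)u_j\le u_{j-1}$ for $1\le j\le k$, then
\begin{equation}\label{e:HY}
(\lambda-\omega)^k\|u_k\|\le M\|u_0\|.
\end{equation}
\item There is a $C_0$-semigroup $\{P(t)\}_{t\ge0}$ on $\X_0$ with $\|P(t)\|\le Me^{\omega t}$ whose generator $\G$ satisfies the comparison principle at every $\lambda>\omega$.
\end{enumerate}
In this case $(\omega,\infty)\subseteq\rho(\A)$, and $\G$ can be chosen so that
\begin{equation}\label{e:series}
R(\lambda,\G)f=\sum_{n=0}^\infty R(\lambda,\A)(\B R(\lambda,\A))^nf,\qquad f\in\X_0,\ \lambda>\omega,
\end{equation}
with convergence in $\E$. This $\G$ extends $(\A+\B)_|$. The semigroup it generates is positive, and it is the smallest one whose generator satisfies \eqref{e:CP} for all large $\lambda$.
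\end{theorem}

We first show that $\X_0$ is a lattice. The weak compactness argument is modelled on de Pagter's treatment of dual semigroups \cite{dP}.

\begin{lemma}\label{l:ideal}
Under Assumption~\ref{a:1}, as $\lambda\to\infty$ we have $R(\lambda)g\to0$ in $\E$ for $g\in\X$, and $\lambda R(\lambda)u\to u$ in $\E$ for $u\in\D(\A)$. Moreover, $\X_0$ is an ideal of $\E$.
\end{lemma}

\begin{proof}
Fix a large $\mu$. For $g\ge0$ the decreasing family $R(\lambda)g$ has a limit $y$ in $\E$, and
\[
R(\mu)y=\lim_{\lambda\to\infty}(\lambda-\mu)^{-1}(R(\mu)g-R(\lambda)g)=0.
\]
Hence $y=0$. The second limit follows from $\lambda R(\lambda)u-u=R(\lambda)\A u$.

Let $x\in\E$ satisfy $|x|\le v=R(\mu)h$ with $h\in\X_+$. Since $(\lambda-\mu)R(\lambda)v\le v$, the elements $(\lambda-\mu)R(\lambda)x$, $\lambda>\mu$, lie in the weakly compact interval $[-v,v]$ of $\E$. They have a weak cluster point $z\in\X_0$ as $\lambda\to\infty$, and
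\[
R(\mu)z=\lim_{\lambda\to\infty}(R(\mu)x-R(\lambda)x)=R(\mu)x.
\]
Thus $x=z\in\X_0$. The set of all such $x$ is an ideal of $\E$. It contains $\D(\A)$ because $|R(\mu)g|\le R(\mu)|g|$. So its closure, which is again an ideal, equals $\X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If (ii) holds, then $0\le u_k\le R(\lambda,\G)^ku_0$, and \eqref{e:HY} follows from the Hille--Yosida estimates. Assume (i). We use successive approximations, in the spirit of Feller \cite{feller}.

\emph{Step 1: $R(\lambda)$ exists and is positive for all $\lambda>\omega$.}
Let $\lambda_0\ge\omega$ be the smallest number such that this holds on $(\lambda_0,\infty)$, and suppose that $\lambda_0>\omega$. For $\lambda>\lambda_0$ and $f\in(\X_0)_+$ we have $(\lambda-\LL)R(\lambda)f\le f$. By (i), $R(\lambda)$ has norm at most $M/(\lambda_0-\omega)$ on $\X_0$. Fix $\mu>\lambda_0$. The identity $R(\lambda)=R(\mu)+(\mu-\lambda)R(\lambda)R(\mu)$ shows that $R(\lambda)$ stays bounded on $\X$ as $\lambda\downarrow\lambda_0$. For $\lambda$ close to $\lambda_0$, the series $\sum_k(\lambda-\lambda')^kR(\lambda)^{k+1}$ therefore gives a positive resolvent at all $\lambda'\le\lambda$ in a neighbourhood of $\lambda_0$. This contradicts the choice of $\lambda_0$.

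\emph{Step 2: convergence of the series.}
Put $S_N(\lambda)=\sum_{n=0}^NR(\lambda)T_\lambda^n$. For $f\in(\X_0)_+$ the sequence $S_N(\lambda)f\in\D(\A)_+$ is increasing, and \eqref{e:fact} gives
\begin{equation}\label{e:sub}
(\lambda-\LL)S_N(\lambda)f=f-T_\lambda^{N+1}f\le f.
\end{equation}
Applying (i) to $u_j=S_N(\lambda)^jf$ we get $(\lambda-\omega)^k\|S_N(\lambda)^kf\|\le M\|f\|$. Since $\E$ is a KB space and $\X_0$ is a closed sublattice, $S_N(\lambda)$ converges strongly on $\X_0$ to a positive operator $\RR_\lambda$, and
\begin{equation}\label{e:pow}
\|\RR_\lambda^k\|\le M(\lambda-\omega)^{-k},\qquad k\ge1.
\end{equation}

\emph{Step 3: if $u\in\D(\A)$, $f\in\X_0$ and $(\lambda-\LL)u\le f$, then $u\le\RR_\lambda f$.}
Suppose first that $f\ge0$. Write $T=T_\lambda$, $g=(\lambda-\A)u$ and $h=g^+$. We have $g\le Tg+f\le Th+f$, so $h\le Th+f$. Define
\[
y_N=\sum_{n=0}^{N-1}T^nf,\qquad h_N=(h-y_N)^+.
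\]
Since $y_{N+1}=f+Ty_N$, we obtain $h-y_{N+1}\le T(h-y_N)\le Th_N$, and hence $h_{N+1}\le Th_N$. The sequence $(y_N)$ may be unbounded. However, $(h_N)$ is positive and decreasing, so it converges in $\X$ to some $h_\infty\ge0$ with $h_\infty\le Th_\infty$. By \eqref{e:fact}, the element $R(\lambda)h_\infty\in\D(\A)_+$ satisfies $(\lambda-\LL)R(\lambda)h_\infty\le0$. It is therefore zero, by (i) with $u_0=0$. Consequently
\[
u\le R(\lambda)h\le R(\lambda)y_N+R(\lambda)h_N\longrightarrow\RR_\lambda f.
\]
For general $f$, \eqref{e:sub} gives $(\lambda-\LL)(u+S_N(\lambda)f^-)\le f^+$. Thus $u+S_N(\lambda)f^-\le\RR_\lambda f^+$, and we let $N\to\infty$.

\emph{Step 4: the resolvent identity.}
Let $\mu>\lambda>\omega$, $\delta=\mu-\lambda$ and $f\in(\X_0)_+$. Put $u=S_N(\mu)f$, $v=S_K(\lambda)u$ and $w=S_N(\lambda)f$. By \eqref{e:sub},
\[
(\lambda-\LL)(u+\delta v)\le f,\qquad(\mu-\LL)w\le f+\delta w.
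\]
Apply Step 3, and let $K\to\infty$ and then $N\to\infty$. This gives
\[
\RR_\mu+\delta\RR_\lambda\RR_\mu\le\RR_\lambda\le\RR_\mu+\delta\RR_\mu\RR_\lambda.
\]
Iterating both inequalities we obtain
\[
0\le\RR_\lambda-\sum_{k=0}^{K-1}\delta^k\RR_\mu^{k+1}\le\delta^K\RR_\mu^K\RR_\lambda.
\]
The right-hand side tends to zero by \eqref{e:pow}, as $\delta<\mu-\omega$. Hence $\RR_\lambda=\sum_k\delta^k\RR_\mu^{k+1}$, so $(\RR_\lambda)_{\lambda>\omega}$ is a pseudo-resolvent.

\emph{Step 5: $\lambda\RR_\lambda\to I$ strongly.}
Fix $\mu>\omega$ and $g\in(\X_0)_+$, and let $f=R(\mu)g$. For $\lambda\ge\mu$ we have $(\lambda-\A)f=(\lambda-\mu)f+g\in\X_0$ and $T_\lambda(\lambda-\A)f=\B f=T_\mu g$. Therefore
\[
(\lambda-\mu)\RR_\lambda f+\RR_\lambda g=f+\sum_{n=0}^\infty R(\lambda)T_\lambda^nT_\mu g.
\]
The $n$th term of the series lies between $0$ and $R(\lambda)T_\mu^{n+1}g$, so it tends to zero by Lemma~\ref{l:ideal}. It is also dominated by $R(\mu)T_\mu^{n+1}g$, the term of a convergent series. Hence the sum tends to zero, and $\lambda\RR_\lambda f\to f$. The space $R(\mu)\X_0$ contains $\lambda R(\lambda)u$ for all $u\in\D(\A)$, so it is dense in $\X_0$ by Lemma~\ref{l:ideal}. The claim now follows from \eqref{e:pow}.

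By Steps 4 and 5, $\RR_\lambda$ is the resolvent of a densely defined operator $\G$ on $\X_0$ \cite[Section III.4]{EN}. By \eqref{e:pow} and the Hille--Yosida theorem, $\G$ generates a positive semigroup with $\|P(t)\|\le Me^{\omega t}$. Step 3 is the comparison principle. Finally, if another generator $\G'$ satisfies \eqref{e:CP} for large $\lambda$, then \eqref{e:sub} gives $\RR_\lambda\le R(\lambda,\G')$. The exponential formula then yields the same inequality for the semigroups.
\end{proof}

For contraction semigroups the condition is a form of dispersivity, cf.\ \cite{ACK}.

\begin{corollary}\label{c:contr}
For $M=1$ and $\omega=0$ the conditions of Theorem~\ref{th:main} are equivalent to the following one: whenever $u\in\D(\A)_+$, $v\in\X_0$ and $v\le\LL u$, there is a positive $\varphi\in\X_0^*$ with
\[
\|\varphi\|\le1,\qquad\varphi(u)=\|u\|,\qquad\varphi(v)\le0.
\]
\end{corollary}

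\begin{proof}
For $M=1$ it suffices to check \eqref{e:HY} with $k=1$. Let $u,f\ge0$ and $(\lambda-\LL)u\le f$. The stated condition with $v=\lambda u-f$ gives $\lambda\|u\|=\varphi(f)+\varphi(v)\le\|f\|$.

Conversely, if $v\le\LL u$, then \eqref{e:HY} with $u_0=(\lambda u-v)^+$ gives $\|u\|\le\|(u-v/\lambda)^+\|$. By the Hahn--Banach theorem there is a positive $\varphi_\lambda$ with $\|\varphi_\lambda\|\le1$ and $\varphi_\lambda(u-v/\lambda)\ge\|u\|$. It follows that $\varphi_\lambda(v)\le0$ and that $\varphi_\lambda(u)\to\|u\|$ as $\lambda\to\infty$. Any weak$^*$ cluster point has the required properties.
\end{proof}

\begin{remark}
If $\E=\X$ is an AL space and \eqref{e:TK} holds, we may take $\varphi=\alpha|_{\X_0}$. This recovers \cite[Theorem 2.1]{TK}. For $\X_0=\E=\X$ the corollary is essentially the theorem of \cite{hasegawa}. For problem \eqref{e:ibvp} the condition involves only those $f\ge0$ with $\Psi_0f\le\Psi f$, and the norm of the boundary space does not appear in it.
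\end{remark}

The perturbation itself need not be positive.

\begin{corollary}
Let the conditions of Theorem~\ref{th:main} hold, and let $\B'\colon\D(\A)\to\X$ be linear with $|\B'u|\le\B u$ for $u\in\D(\A)_+$. Then an extension of $(\A+\B')_|$ generates a $C_0$-semigroup on $\X_0$ bounded by $Me^{\omega t}$. Its resolvent is \eqref{e:series} with $\B'$ in place of $\B$.
\end{corollary}

\begin{proof}
Put $\B_\pm=(\B\pm\B')/2$ and give $\E^2$ the norm $\|\,|f|+|g|\,\|$. On $\X^2$ consider $\A\oplus\A$ and the positive perturbation $(u,v)\mapsto(\B_+u+\B_-v,\B_-u+\B_+v)$. Adding the two coordinates shows that this pair satisfies (i). The resolvent \eqref{e:series} of the pair leaves the closed subspace $\{(f,-f):f\in\X_0\}$ invariant, and hence so does the semigroup. The restriction to this subspace is the required semigroup, because the perturbation maps $(u,-u)$ to $(\B'u,-\B'u)$.
\end{proof}

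We now show that the class of state spaces cannot be enlarged.

\begin{theorem}\label{th:sharp}
Let $\X$ be a $\sigma$-Dedekind complete Banach lattice which is not a KB space, and let $\E=\X$. There are a resolvent positive $\A$ and a positive $\B\colon\D(\A)\to\X$ such that condition {\upshape(i)} of Theorem~\ref{th:main} holds with $\omega=0$ and some $M$, but no extension of $(\A+\B)_|$ generates a positive $C_0$-semigroup on $\X_0$. For a suitable equivalent lattice norm one can take $M=1$. If the norm of $\X$ is order continuous, $\A$ is densely defined.
\end{theorem}

\begin{proof}
We use two facts from \cite[Chapter 4]{AB}: a Banach lattice that is not a KB space contains a sublattice isomorphic to $c_0$, and the norm is order continuous if and only if all order bounded disjoint sequences tend to zero.

If the norm is order continuous, choose disjoint positive unit vectors $e_n$, $n\ge1$, with norm bounded partial sums, and put $\Lambda=c_0$. Otherwise choose an order bounded sequence of such vectors and put $\Lambda=\ell^\infty$. In both cases the order sum $Jt=\sum_nt_ne_n$ defines a positive operator $J\colon\Lambda\to\X$. Let $\Pi_n$ be the projection onto the band generated by $e_n$, and let $\Pi_0$ be the projection onto the band disjoint from $\sum_n2^{-n}e_n$. Choose positive functionals $\varphi_n=\varphi_n\circ\Pi_n$ with $\|\varphi_n\|=\varphi_n(e_n)=1$, and put $\varphi_0=0$. In both cases $(\varphi_n(g))_n\in\Lambda$ for all $g\in\X$.

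Let $a_0=0$ and $a_n=2^n$ for $n\ge1$. The operators
\[
R(\lambda)=\sum_{n\ge0}(\lambda+a_n)^{-1}\Pi_n,\qquad\lambda>0,
\]
are injective and satisfy the resolvent identity and $0\le\lambda R(\lambda)\le I$. They are thus the resolvent of an operator $\A$. Its domain contains the ranges of all $\Pi_n$, so it is dense in the order continuous case. Since $\varphi_n(R(\lambda)g)=\varphi_n(g)/(\lambda+a_n)$, the formula
\[
\B u=J\big((a_n\varphi_{n-1}(u))_{n\ge1}\big)
\]
defines a positive operator on $\D(\A)$.

Let $\mathcal K$ be the set of all $f\in\X_+$ such that $\varphi_n(f)\le1$ for all $n$, and $f\le y+J\sigma$ for some $y\in\X_+$ and $\sigma\in\Lambda$ with $\|y\|\le1$ and $0\le\sigma_n\le1$. Suppose that $f\in\mathcal K$, $u\in\D(\A)_+$ and $(\lambda-\LL)u\le f$. Then $u\le R(\lambda)(f+\B u)$. The numbers $t_n=\lambda\varphi_n(u)$ satisfy $t_n\le(\lambda+a_nt_{n-1})/(\lambda+a_n)$, so $t_n\le1$ by induction. Moreover,
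\[
\lambda u\le\lambda R(\lambda)y+J\sigma',\qquad\sigma'_n=\frac{\lambda\sigma_n+a_nt_{n-1}}{\lambda+a_n}\in[0,1],\qquad\sigma'\in\Lambda.
\]
Thus $\lambda u\in\mathcal K$. The set $\mathcal K$ contains the positive part of the unit ball and is bounded by $1+\|J\|$, so (i) holds with $M=1+\|J\|$. It holds with $M=1$ for the equivalent lattice norm $\inf\{c>0:|f|\in c\mathcal K\}$.

Suppose that an extension $\G$ of $\LL_|$ generates a positive semigroup on $\X_0$, and take $\lambda$ large. The numbers $c_n=\prod_{k=1}^na_k/(\lambda+a_k)$ are bounded below by some $c>0$. The vector $u_N=\sum_{n=1}^Nc_ne_n$ belongs to $\D(\LL_|)$, and
\[
(\lambda-\LL)u_N=2e_1-a_{N+1}c_Ne_{N+1}\le2e_1.
\]
Hence $w=2R(\lambda,\G)e_1\in\X_0$ dominates every $u_N$, and $\varphi_n(w)\ge c$ for all $n\ge1$. But $\varphi_n\to0$ pointwise on $\D(\A)$, and therefore on $\X_0$. This is a contradiction.
\end{proof}

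\begin{remark}
We do not know whether a counterexample with $M=1$ exists for every given lattice norm. Nor do we know whether $\sigma$-Dedekind completeness can be omitted.
\end{remark}

\section{Perturbations of boundary conditions}\label{s:3}

In this section Assumption~\ref{a:1} holds with $\E=\X$, and $\lambda\|R(\lambda)\|$ is bounded for large $\lambda$. This includes the setting of \eqref{e:TK}. By Lemma~\ref{l:ideal}, $\X_0$ is a projection band. Its disjoint complement $\X_\partial$ plays the role of the boundary space, and we write $\Pi$ for the band projection onto $\X_\partial$. Since $T_\lambda$ is decreasing, the limit
\[
Qg=\lim_{\lambda\to\infty}\Pi T_\lambda g,\qquad g\in\X_\partial,
\]
exists and defines a positive operator on $\X_\partial$. It describes jumps from boundary to boundary that take no time. It corresponds to the feedthrough operator of a regular linear system \cite{weiss}.

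\begin{theorem}\label{th:core}
Suppose that the spectral radius of $Q$ satisfies $r(Q)<1$.
\begin{enumerate}[\upshape(i)]
\item Some extension of $(\A+\B)_|$ generates a positive semigroup on $\X_0$ bounded by $Me^{\omega t}$ if and only if condition {\upshape(i)} of Theorem~\ref{th:main} holds. In that case \eqref{e:series} gives the smallest positive semigroup generated by an extension of $(\A+\B)_|$.
\item Let that condition hold, let $\G$ be given by \eqref{e:series}, and let $\lambda>\omega$. Then $\G=\overline{(\A+\B)_|}$ if and only if $\X_0\subseteq\overline{(I-T_\lambda)\X}$.
\end{enumerate}
\end{theorem}

The proof rests on the following lifting of boundary data.

\begin{lemma}\label{l:lift}
Let $r(Q)<1$, $\lambda\in\mathbb R$ and $g\in(\X_\partial)_+$. There is $v\in\D(\A)_+$ with $\Pi(\lambda-\LL)v=g$ and $(\lambda-\LL)v\le g$.
\end{lemma}

\begin{proof}
Take $r(Q)<\theta<\theta'<1$. In the equivalent norm $\|h\|_*=\sum_{n\ge0}\theta^{-n}\|Q^n|h|\,\|$ on $\X_\partial$ we have $\|Q\|_*\le\theta$. Starting from $g_0=g$, we can therefore choose large $\mu_k\ge\lambda$ such that $g_{k+1}=\Pi T_{\mu_k}g_k$ satisfies $\|g_{k+1}\|_*\le\theta'\|g_k\|_*$. Put $v_k=R(\mu_k)g_k\ge0$. The bound on $\mu\|R(\mu)\|$ shows that $v=\sum_kv_k$ converges in the graph norm of $\A$, and $\B$ is continuous in this norm. We have
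\[
(\lambda-\LL)v_k=g_k-g_{k+1}-\big[(\mu_k-\lambda)v_k+(I-\Pi)T_{\mu_k}g_k\big].
\]
The bracket belongs to $(\X_0)_+$, so summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:core}]
By Theorem~\ref{th:main}, part (i) follows once we show that every extension $\G'$ of $\LL_|$ on $\X_0$ with $R(\lambda,\G')\ge0$ satisfies \eqref{e:CP}. Let $(\lambda-\LL)u\le f\in\X_0$. Then $g=-\Pi(\lambda-\LL)u\ge0$, and we take $v$ from Lemma~\ref{l:lift}. We have $\Pi(\lambda-\LL)(u+v)=0$, so $u+v\in\D(\LL_|)$. Also $(\lambda-\LL)(u+v)\le(I-\Pi)(f+g)=f$. Hence $u\le u+v\le R(\lambda,\G')f$.

For (ii), note that $\G=\overline{\LL_|}$ if and only if the space
\[
(\lambda-\LL)\D(\LL_|)=\X_0\cap(I-T_\lambda)\X
\]
is dense in $\X_0$. This proves the ``only if'' part. Conversely, let $f\in\X_0$ and $(I-T_\lambda)g_n\to f$, so that $\Pi(I-T_\lambda)g_n\to0$. By Lemma~\ref{l:lift}, the operator $\Pi(I-T_\lambda)$ maps $\X$ onto $\X_\partial$. The open mapping theorem gives $g_n'\to0$ with $\Pi(I-T_\lambda)g_n'=\Pi(I-T_\lambda)g_n$. Then $(I-T_\lambda)(g_n-g_n')$ belongs to $\X_0$ and converges to $f$.
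\end{proof}

\begin{corollary}\label{c:AL}
Let $\X$ be an AL space, let \eqref{e:TK} hold, and let $r(Q)<1$ and $\lambda>0$. Then $\G=\overline{(\A+\B)_|}$ if and only if $T_\lambda^nf\to0$ for all $f\in\X_0$. If equality holds in \eqref{e:TK}, this happens if and only if the semigroup is stochastic.
\end{corollary}

\begin{proof}
Given Theorem~\ref{th:core}, we can argue as in \cite{TK}. Condition \eqref{e:TK} reads
\begin{equation}\label{e:mass}
\lambda\|R(\lambda)g\|+\|T_\lambda g\|\le\|g\|,\qquad g\in\X_+.
\end{equation}
If $T_\lambda^nf\to0$, then $f=\lim_n(I-T_\lambda^n)f\in\overline{(I-T_\lambda)\X}$. Conversely, if $f\ge0$ lies in this closure, the Ces\`aro means of $T_\lambda^nf$ tend to zero. The norm is additive and $\|T_\lambda^nf\|$ is decreasing, so $T_\lambda^nf\to0$. Since $\X_0$ is a lattice, the first equivalence follows.

If equality holds in \eqref{e:mass}, summation gives
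\begin{equation}\label{e:defect}
\int_0^\infty\lambda e^{-\lambda t}\|P(t)f\|\,dt=\lambda\|R(\lambda,\G)f\|=\|f\|-\lim_{n\to\infty}\|T_\lambda^nf\|
\end{equation}
for $f\in(\X_0)_+$, whatever $Q$ is. This proves the second equivalence.
\end{proof}

\begin{remark}
In \cite[Theorems 2.5(ii) and 2.8]{TK} these criteria are stated with no condition on $Q$. The proof there identifies the density of $\X_0\cap(I-T_\lambda)\X$ in $\X_0$ with the inclusion $\X_0\subseteq\overline{(I-T_\lambda)\X}$. Example~\ref{x:zero} shows that these differ, even when $Q^n\to0$ strongly.

The application to Markov processes in \cite[Theorem 4.7]{TK} remains valid, because $Q=0$ there. Indeed, in the notation of that paper,
\[
\|T_\lambda(0,h)\|\le\|q\Psi(\lambda)h\|+\|\Tr^+\Psi(\lambda)h\|,\qquad h\ge0.
\]
Both terms tend to zero as $\lambda\to\infty$, by the formulas of \cite[Theorem 4.4]{TK} and dominated convergence.
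\end{remark}

\section{Transport equations in $L^p$}\label{s:4}

\subsection{General assumptions}
We work in coordinates adapted to the flow. Let $(\Gamma^-,\nu)$ be a $\sigma$-finite measure space and let $\tau\colon\Gamma^-\to(0,\infty]$ be measurable. Put
\[
\Sigma=\{(y,s):y\in\Gamma^-,\ 0<s<\tau(y)\},\qquad dm=d\nu\,ds,\qquad\Gamma^+=\{y:\tau(y)<\infty\}.
\]
Both $\Gamma^-$ and $\Gamma^+$ carry the measure $\nu$. A measure preserving flow takes this form when almost every point is reached from the incoming boundary in finite time \cite[Section 2]{AL}. The streaming operator is then $-\partial_s$.

Fix $1\le p<\infty$. The collision frequency $q\ge0$ is measurable, and $q(y,\cdot)$ is integrable over bounded subintervals of $(0,\tau(y))$. Put $w=1+q$ and $F=L^p(\Sigma,w^{1-p}m)$. Let $\D$ consist of all $f\in L^p(\Sigma,wm)$ such that $f(y,\cdot)$ is absolutely continuous on these subintervals for a.e.\ $y$, $\partial_sf\in F$, and $\Tr^-f=f(\cdot,0)\in L^p(\Gamma^-)$. On $\Gamma^+$ put $\Tr^+f(y)=f(y,\tau(y))$.

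By H\"older's inequality, $|f|^{p-1}g$ is $m$-integrable for $f\in\D$ and $g\in F$. Integrating $\partial_s|f|^p$ shows that $\Tr^+f\in L^p(\Gamma^+)$ and that
\begin{equation}\label{e:green}
p\int_\Sigma f^{p-1}\partial_sf\,dm=\|\Tr^+f\|_p^p-\|\Tr^-f\|_p^p,\qquad f\in\D_+,
\end{equation}
where $f^0=1$. Lines with $\tau(y)=\infty$ give no boundary term at infinity, since $|f(y,\cdot)|^p$ is integrable and has a limit.

Collisions and reflections are described by a positive contraction
\[
(K_0,K_\partial)\colon L^p(\Sigma,qm)\oplus_pL^p(\Gamma^+)\to L^p(\Sigma,qm)\oplus_pL^p(\Gamma^-).
\]
For $f\in\D$ we define
\[
Af=-\partial_sf-qf,\quad Bf=qK_0(f,\Tr^+f),\quad\Psi_0f=\Tr^-f,\quad\Psi f=K_\partial(f,\Tr^+f).
\]
Since $q^pw^{1-p}\le q$, both $Af$ and $Bf$ belong to $F$. For $p>1$ they need not belong to $L^p(\Sigma,m)$. This is why Assumption~\ref{a:1} involves two lattices.

\subsection{Existence of solutions}

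\begin{theorem}\label{th:transport}
There is a positive contraction $C_0$-semigroup on $L^p(\Sigma,m)$ whose generator extends the operator $A+B$ with domain
\[
\{f\in\D:\Tr^-f=\Psi f,\ Af+Bf\in L^p(\Sigma,m)\}.
\]
Its resolvent is given by \eqref{e:series}, with $\A$ and $\B$ as in \eqref{e:AB}. It is the smallest semigroup whose generator satisfies the comparison principle.
\end{theorem}

\begin{proof}
Take $\X=F\times L^p(\Gamma^-)$ and $\E=L^p(\Sigma,m)\times\{0\}$. Let $\lambda\ge1$ and $(g,h)\in\X_+$. By H\"older's inequality, $g(y,\cdot)$ is integrable over bounded intervals for a.e.\ $y$. So the problem
\[
\partial_sf+(\lambda+q)f=g,\qquad f(y,0)=h(y),
\]
has a unique solution $f$, and $f\ge0$. Multiply the equation by $pf^{p-1}$ and use Young's inequality $pf^{p-1}g\le(p-1)wf^p+w^{1-p}g^p$. Integrating over bounded intervals and passing to the limit, we get
\[
\int_\Sigma wf^p\,dm\le\|h\|_p^p+\|g\|_F^p.
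\]
Thus $f\in\D$, and $\A$ is resolvent positive on $\X$.

The space $\D$ contains $\mathbf 1_Y(y)\psi(s)$ whenever $\psi\in C_c^1(0,b)$ and $Y\subseteq\{\tau>b\}$ is a set of finite measure on which $\int_0^bq\,ds$ is bounded. Such functions are total in $L^p(\Sigma,m)$, so $\X_0=\E$.

It remains to verify \eqref{e:HY} with $M=k=1$ and $\omega=0$. Let $u\in\D_+$ and $0\le f\in L^p(\Sigma,m)$ satisfy $(\lambda-A-B)u\le f$ and $\Tr^-u\le\Psi u$. Write $z=K_0(u,\Tr^+u)$. Multiply the first inequality by $pu^{p-1}$ and integrate. Using \eqref{e:green} and $pu^{p-1}z\le(p-1)u^p+z^p$, we obtain
\[
p\lambda\|u\|_p^p+\Big[\int qu^p\,dm+\|\Tr^+u\|_p^p-\int qz^p\,dm-\|\Psi u\|_p^p\Big]\le p\int u^{p-1}f\,dm.
\]
The bracket is nonnegative because $(K_0,K_\partial)$ is a contraction. Hence $\lambda\|u\|_p\le\|f\|_p$, and Theorem~\ref{th:main} applies.
\end{proof}

\section{Examples}\label{s:5}

\begin{example}[Linear Boltzmann equation]
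Consider free transport in a bounded smooth domain, with a velocity measure $\eta$ that has no atom at $0$. Let $\kappa\ge0$ be a collision kernel with
\[
\int\kappa(v,v')\,\eta(dv')\le q(v):=\int\kappa(v',v)\,\eta(dv')<\infty.
\]
By Jensen's inequality, $K_0f(x,v)=q(v)^{-1}\int\kappa(v,v')f(x,v')\,\eta(dv')$ is a contraction on $L^p(qm)$. Theorem~\ref{th:transport} therefore applies to the boundary condition $\Tr^-f=H\Tr^+f$, for any positive $H\colon L^p(\Gamma^+)\to L^p(\Gamma^-)$ with $\|H\|\le1$. No bound on $q$ is needed, and $H$ need not act on $L^1$.
\end{example}

\begin{example}[Short loops]\label{x:loops}
In Section~\ref{s:4} take $p>1$, $q=0$, $\Gamma^-=\mathbb N$ with the counting measure, $\tau(n)=1/n$ and $\Psi=\Tr^+$. For $0\le h\in\ell^p$ the series $\sum_kR(\lambda)T_\lambda^k(0,h)$ has the pointwise sum $h_ne^{-\lambda s}/(1-e^{-\lambda/n})$. This function is in $L^p$ only if $\sum_nn^{p-1}h_n^p<\infty$. Thus the series \eqref{e:series} converges on $\X_0$ but not on $\X$.
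\end{example}

\begin{example}[A stochastic semigroup with trivial part]\label{x:zero}
Let $L^1=L^1(\mathbb R_+\times\mathbb N^2)$ and $\X=L^1\times\ell^1(\mathbb N^2)$, where $\mathbb N=\{1,2,\dots\}$. Enumerate the sets $(0,r)\times\{i\}$, with $r>0$ rational and $i\in\mathbb N^2$, as $C_2,C_3,\dots$. Put $k_j=2^{-j}\mathbf 1_{C_j}$ for $j\ge2$, and $k_1=1-\sum_{j\ge2}k_j$. The functions $k_j\ge0$ sum to $1$ and separate the points of $L^1$. On
\[
\D=\Big\{f\in W^{1,1}(\mathbb R_+;\ell^1(\mathbb N^2)):\sum_{j,n}2^n|f_{jn}(0)|<\infty\Big\}
\]
define $Af=-f'-f$, $B=0$, and
\[
(\Psi_0f)_{jn}=2^nf_{jn}(0),\qquad(\Psi f)_{jn}=(2^n-1)f_{jn}(0)+2^{-n}\langle k_j,f\rangle.
\]
The operator $\A$ in \eqref{e:AB} is resolvent positive, with
\[
\big(R(\lambda)(g,h)\big)_{jn}(s)=2^{-n}h_{jn}e^{-(\lambda+1)s}+\int_0^se^{-(\lambda+1)(s-r)}g_{jn}(r)\,dr.
\]
We have $\X_0=L^1\times\{0\}$. Equality holds in \eqref{e:TK}, since
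\[
\int Af=\sum_{j,n}f_{jn}(0)-\int f=-\sum_{j,n}(\Psi f-\Psi_0f)_{jn}.
\]

The boundary condition $\Psi_0f=\Psi f$ reads $f_{jn}(0)=2^{-n}\langle k_j,f\rangle$. For $f\in\D$ this forces $\langle k_j,f\rangle=0$ for all $j$. Hence $\D((\A+\B)_|)=\{0\}$.

The semigroup given by \eqref{e:series} is nevertheless stochastic. The operator $T_\lambda$ maps $\X$ into $\X_\partial$, and there $T_\lambda=Q+V_\lambda$. Here $(Qh)_{jn}=(1-2^{-n})h_{jn}$, and $V_\lambda\ge0$ satisfies $\|V_\lambda h\|=\|R(\lambda)h\|$ for $h\ge0$. Let $h\in(\X_\partial)_+$. By \eqref{e:mass}, $\sum_i\|V_\lambda T_\lambda^ih\|\le\|h\|/\lambda$. For $N>l$ we have
\[
T_\lambda^Nh=Q^{N-l}T_\lambda^lh+\sum_{i=l}^{N-1}Q^{N-1-i}V_\lambda T_\lambda^ih.
\]
Since $\|Q\|=1$ and $Q^N\to0$ strongly, $\limsup_N\|T_\lambda^Nh\|\le\sum_{i\ge l}\|V_\lambda T_\lambda^ih\|$ for every $l$. Thus $T_\lambda^N\to0$ strongly on $\X$, and \eqref{e:defect} shows that the semigroup is stochastic.

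In this example $r(Q)=1$, and both equivalences of Corollary~\ref{c:AL} fail. Every generator on $\X_0$ extends $(\A+\B)_|$, so the extension property gives no information. The semigroup is still characterized by Theorem~\ref{th:main}, as the smallest one whose generator satisfies the comparison principle.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} C. D. Aliprantis and O. Burkinshaw, \emph{Positive Operators}, Springer, Dordrecht, 2006.

\bibitem{arendt} W. Arendt, Resolvent positive operators, \emph{Proc. London Math. Soc.} 54 (1987), 321--349.

\bibitem{ACK} W. Arendt, P. R. Chernoff and T. Kato, A generalization of dissipativity and positive semigroups, \emph{J. Operator Theory} 8 (1982), 167--180.

\bibitem{AL} L. Arlotti and B. Lods, An $L^p$-approach to the well-posedness of transport equations associated to a regular field, arXiv:1806.04006.

\bibitem{ALM} L. Arlotti, B. Lods and M. Mokhtar-Kharroubi, On perturbed substochastic semigroups in abstract state spaces, \emph{Z. Anal. Anwend.} 30 (2011), 457--495.

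\bibitem{BL} J. Banasiak and M. Lachowicz, Around the Kato generation theorem for semigroups, \emph{Studia Math.} 179 (2007), 217--238.

\bibitem{BE} A. Barbieri and K.-J. Engel, On structured perturbations of positive semigroups, arXiv:2405.18947.

\bibitem{davis} M. H. A. Davis, Piecewise-deterministic Markov processes: a general class of non-diffusion stochastic models, \emph{J. Roy. Statist. Soc. Ser. B} 46 (1984), 353--388.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, New York, 2000.

\bibitem{feller} W. Feller, On the integro-differential equations of purely discontinuous Markoff processes, \emph{Trans. Amer. Math. Soc.} 48 (1940), 488--515.

\bibitem{greiner} G. Greiner, Perturbing the boundary conditions of a generator, \emph{Houston J. Math.} 13 (1987), 213--229.

\bibitem{GTK} P. Gwi\.zd\.z and M. Tyran-Kami\'nska, Densities for piecewise deterministic Markov processes with boundary, arXiv:1906.05610.

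\bibitem{hasegawa} M. Hasegawa, On the convergence of resolvents of operators, \emph{Pacific J. Math.} 21 (1967), 35--47.

\bibitem{kato} T. Kato, On the semi-groups generated by Kolmogoroff's differential equations, \emph{J. Math. Soc. Japan} 6 (1954), 1--15.

\bibitem{dP} B. de Pagter, A Wiener--Young type theorem for dual semigroups, \emph{Acta Appl. Math.} 27 (1992), 101--109.

\bibitem{TK} M. Tyran-Kami\'nska, Transport equations and perturbations of boundary conditions, arXiv:2006.01560.

\bibitem{voigt} J. Voigt, On substochastic $C_0$-semigroups and their generators, \emph{Transport Theory Statist. Phys.} 16 (1987), 453--466.

\bibitem{weiss} G. Weiss, Regular linear systems with feedback, \emph{Math. Control Signals Systems} 7 (1994), 23--57.

\end{thebibliography}

\end{document}
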